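\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\hL}{\widehat L}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[Orthogonal groups in the Verlinde category]
{Modular representations of orthogonal groups in the Verlinde category}
\author{Claude}
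\date{Autonomous unpublished manuscript}

\begin{abstract}
The Shu--Wang classification of simple modules of the ortho-symplectic
supergroups in characteristic $p>2$ is extended from superspaces to the
Verlinde category. The highest weights of the simple $SO(X)$-modules are
determined explicitly for every split orthogonal object $X$, by means of a
new reflection rule for lattice paths. For an arbitrary orthogonal object,
a tensor product theorem is proved and the classification is reduced to
finitely many groups of rank at most one. The simple modules in rank zero
are enumerated.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $k$ be an algebraically closed field of characteristic $p>2$. Shu and
Wang \cite{SW} found the highest weights of the simple modules of the
supergroup $SpO(2n|\ell)$ over $k$. Dominance for the even subgroup is not
sufficient, and their additional condition is an inequality drawn from the
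combinatorics of the Mullineux map. The exceptional supergroups were later
treated in \cite{CSW}, and a tensor product theorem for a wider class of
supergroups appears in \cite{Shi}.

In characteristic $p$, superspaces form only a small part of the Verlinde
category $\Ver_p$. This symmetric tensor category has simple objects
$L_1,\ldots,L_{p-1}$, of which $L_1=\one$ and $L_{p-1}$ are the even and
the odd line. By \cite{CEO}, every Frobenius exact symmetric tensor
category of moderate growth is the representation category of a group
scheme in $\Ver_p$. The general linear groups in $\Ver_p$ have been studied
by Venkatesh \cite{V2}, Kannan \cite{Ka} and Utiralova \cite{Ut}. For the
group $SO(X)$ of an object with a non-degenerate symmetric form, the
classifications we know of concern superspaces, where
$SO(X)=SpO(2n|\ell)$, and the objects $L_b$ and $L_b\oplus\one$. In the
latter cases the module category is semisimple and was identified by
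Coulembier, Etingof and Newton (see \cite[Proposition~3.2]{Ne}).

\subsection{}
This paper carries the Shu--Wang theorem over to $\Ver_p$. Call $X$
{\em split} if it has the form $Y\oplus Y^*$ or $Y\oplus\one\oplus Y^*$,
where $Y$ is any object of $\Ver_p$. The main result,
Theorem~\ref{th:main}, lists the highest weights of the simple
$SO(X)$-modules for all split $X$ and all $p>2$, with no restriction on the
rank. Every orthogonal superspace is split, so the theorem contains the
classification in \cite{SW}. It also covers the symplectic group of every
symplectic object of the even part $\Ver_p^+$.

A general $X$ has the form $Y\oplus X_\an\oplus Y^*$, where $X_\an$ has no
isotropic subobjects. In this generality we prove a tensor product theorem,
reduce the classification to a finite set of rank one data depending only
on $p$, and count the simple modules of the finite group scheme
$SO(X_\an)$. These results fall short of a fully explicit answer for
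non-split $X$: the rank one data are not computed, and our parametrization
of the simple $SO(X_\an)$-modules involves a choice.

\subsection{}
Section~\ref{sec:hw} sets up highest weight theory for the Frobenius
kernel. The role of the torus is played by a non-commutative group, and
changes of Borel subgroup are governed by operators $R_i$ and $K$ on its
simple modules.

In Section~\ref{sec:tensor} we prove the tensor product theorem by the
classical method of \cite{CPS,Jan}, and express the integrability of a
highest weight through $R_i$ and $K$.

Section~\ref{sec:transl} is devoted to translation functors. Their use in
$\Ver_p$ follows \cite{Ut}, which builds on \cite{BS}. We control them
through the poles of a generating function for central elements, an idea
familiar from affine Brauer algebras \cite{Na,SaW}.

In Section~\ref{sec:classif} we compute $R_i$ and $K$ and obtain the
classification. For non-isomorphic summands the operator $R_i$ was found in
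\cite{Ut}, in the language of weight diagrams. The main new point is the
formula for $K$. For $SpO(2n|\ell)$ this operator comes from a symmetry of
$SL_2$, $SO_2$ or $SO_3$. In $\Ver_p$ it can also be an odd reflection of a
new kind, which reverses one step at the summit of a lattice path. The
treatment of the two ends of the path was guided by the type $D$ diagram
calculus of \cite{ES}.

In Section~\ref{sec:an} we count the simple $SO(X_\an)$-modules, by an
analogue of the Glauberman correspondence \cite{Gl}.

\vspace{.3cm}
{\em Convention.} Our groups receive a natural homomorphism from the
fundamental group $\pi$ of $\Ver_p$. As in \cite{V2,Ut}, a module is an
object of finite length on which $\pi$ acts, through this homomorphism, in
the canonical way. Nothing is lost, since every simple comodule is
$L\otimes L_a$ for a unique $a$ and a unique simple module $L$ in this
sense. The simple modules of a direct product are the outer tensor products
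of simple modules. Frobenius twists are given the parity which the
convention requires. For Lie algebra modules only the identity component of
$\pi$ is involved, and we identify such a module with its parity shift.

\section{Orthogonal groups and highest weights}\label{sec:hw}

\subsection{Groups in the Verlinde category}
The category $\Ver_p$ is the semisimplification of the category of
finite-dimensional modules over $k[e]/(e^p)$, with $e$ primitive, and $L_a$
is the image of the Jordan block of size $a$. The $L_a$ with $a$ odd span
the subcategory $\Ver_p^+$. We have $L_{p-1}\otimes L_a=L_{p-a}$, and
$S^nL_a=0$ if $a>1$ and $n>p-a$.

An affine group scheme $G$ of finite type in $\Ver_p$ has an underlying
ordinary group $G_0$ and a Lie algebra $\g$, whose $\one$-isotypic part is
$\g_0=\Lie(G_0)$. We use the following theorem of Venkatesh \cite{V1}, due
to Masuoka \cite{Ma} for supergroups. The functor $G\mapsto(G_0,\g)$ is an
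equivalence onto Harish-Chandra pairs, and a $G$-module is the same as an
object with an action of $G_0$ and a $G_0$-equivariant action of $\g$ which
agree on $\g_0$.

Let $u(\g)$ be the quotient of $U(\g)$ by the central elements
$\xi^p-\xi^{[p]}$, $\xi\in\g_0$. By the PBW theorem \cite{Et}, its
associated graded algebra is the quotient $\overline S(\g)$ of $S(\g)$ by
the $p$-th powers of elements of $\g_0$. In particular $u(\g)$ has finite
length.

\subsection{The group $SO(X)$}
The object $L_a$ has a non-degenerate bilinear form, unique up to a scalar.
It is symmetric for odd $a$ and skew for even $a$. Let $X$ be an
{\em orthogonal object}, that is, an object with a non-degenerate symmetric
form, and let $n_a$ be the multiplicity of $L_a$ in $X$. Denote by
$G=SO(X)$ the identity component of the isometry group of $X$. Then
$$
G_0=\prod_{a\text{ odd}}SO(n_a)\times\prod_{a\text{ even}}Sp(n_a).
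$$
For $X=\one^{\oplus\ell}\oplus L_{p-1}^{\oplus 2n}$ we obtain
$SpO(2n|\ell)$. Symplectic objects need no separate treatment, since
tensoring with $L_{p-1}$ makes them orthogonal.

Choose a Witt decomposition
\begin{equation}\label{eq:witt}
X=Y_1\oplus\cdots\oplus Y_r\oplus X_\an\oplus Y_r^*\oplus\cdots\oplus Y_1^*,
\qquad Y_i\cong L_{a_i},
\end{equation}
where $X_\an=L_{b_1}\oplus\cdots\oplus L_{b_q}$ with distinct odd $b_j$.
Put $d=b_1+\cdots+b_q$. Thus $X$ is split exactly when $d\in\{0,1\}$.

The scalars on the $Y_i$ form a maximal torus $T$ of $G_0$, with character
group $P=\bigoplus_i\Z\ep_i$ and centralizer
$$
H=GL(Y_1)\times\cdots\times GL(Y_r)\times SO(X_\an).
$$
The nonzero $T$-weights of $\g$ are among $\pm\ep_i\pm\ep_j$, $\pm2\ep_i$
and $\pm\ep_i$. The order in (\ref{eq:witt}) gives a triangular
decomposition $\g=\n^-\oplus\h\oplus\n$, where $\h=\Lie(H)$.

A {\em weight} will mean a simple $H$-module $E$. The torus acts on it by a
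character $|E|=\sum_i|E|_i\,\ep_i$. For $\nu\in P$ we write
$E\otimes p\nu$ for the weight with the same action of $\h$ and with
character $|E|+p\nu$.

\subsection{Highest weight modules}
A $G_1T$-module is a $u(\g)$-module with a compatible action of $T$. For a
weight $E$, set $Z(E)=u(\g)\otimes_{u(\h\oplus\n)}E$. This subsection and
the next apply equally to $GL(Y_1\oplus\cdots\oplus Y_r)$, with
$H=\prod_iGL(Y_i)$.

\begin{lemma}\label{lem:hw}
\begin{enumerate}
\item The module $Z(E)$ has a unique simple quotient $\hL(E)$, and
$\hL(E)^\n=E$. Every simple $G_1T$-module is of this form.
\item If $\mathfrak m\oplus\mathfrak u$ is a standard parabolic subalgebra,
then $\hL(E)^{\mathfrak u}$ is the simple module of highest weight $E$ for
the Levi factor $\mathfrak m$.
\item Restriction of $\hL(E)$ gives a bijection from weights modulo $pP$ to
simple $u(\g)$-modules.
\end{enumerate}
\end{lemma}

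\begin{proof}
Let $L$ be a simple $G_1T$-module, graded by a cocharacter defining the
parabolic. If $N\ne0$ is a homogeneous $(\mathfrak m,T)$-submodule of
$L^{\mathfrak u}$, then $L=u(\mathfrak u^-)N$ by PBW, so $N$ is the whole
component of top degree. Hence $L^{\mathfrak u}$ is this component and is
simple. Moreover, a proper $G_1T$-submodule of $Z(E)$ has zero component in
top degree. This gives (1) and (2).

Since $\n$ acts nilpotently, a nonzero $u(\g)$-submodule of $\hL(E)$ meets
$E$, and $E$ is simple over $\h$. So $\hL(E)$ is simple over $u(\g)$, and it
is the only simple $u(\g)$-quotient of $Z(E)$: the other composition
factors of $Z(E)$ lie in the radical, which is $T$-stable. Finally, $H$ is
the product of $T$ and a group with trivial ordinary part. Hence every
simple $u(\h)$-module lifts to a weight, uniquely modulo $pP$, and (3)
follows.
\end{proof}

\subsection{Change of Borel subgroup}
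An isomorphism $Y_i\cong L_{a_i}$ is unique up to a scalar, so $GL(Y_i)$ is
canonically $GL(L_{a_i})$. We may therefore regard a weight as a sequence
of simple modules of $GL(L_{a_1}),\ldots,GL(L_{a_r})$ and $SO(X_\an)$.

For $i<r$, let $R_iE$ be the highest weight of $\hL(E)$ relative to the
decomposition in which $Y_i$ and $Y_{i+1}$ are interchanged. Let $KE$ be
its highest weight when $Y_r$ and $Y_r^*$ are interchanged. Clearly
$R_i^2=K^2=1$. By Lemma~\ref{lem:hw}(2), $R_i$ changes only the components
$i$ and $i+1$, and can be computed in $GL(Y_i\oplus Y_{i+1})$. Likewise $K$
can be computed in $SO(Y_r\oplus X_\an\oplus Y_r^*)$. The operator
$$
K_i=R_i\cdots R_{r-1}\,K\,R_{r-1}\cdots R_i
$$
corresponds to interchanging $Y_i$ and $Y_i^*$.

\section{A tensor product theorem for $SO(X)$}\label{sec:tensor}

In this section $X$ is an arbitrary orthogonal object.

\subsection{The tensor product theorem}
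Replace each factor $SO(n_a)$ of $G_0$ with $n_a\ge3$ by $Spin(n_a)$. This
gives an \'etale cover $\wt G_0=G'\times A$, where $G'$ is semisimple and
simply connected and $A$ is the product of the factors $SO(2)$. Let
$T'\times A$ be the preimage of $T$, and extend characters of $T'$
trivially to $A$. Let $\wt G$ be the group with Harish-Chandra pair
$(\wt G_0,\g)$. The Frobenius twist $L_0(\nu)^{[1]}$ of the simple
$\wt G_0$-module of highest weight $\nu$ is a $\wt G$-module on which $\g$
acts by zero.

\begin{theorem}\label{th:steinberg}
\begin{enumerate}
\item For every weight $E$ there is a unique character $c(E)$ of $T'$ such
that $L_1(E):=\hL(E)\otimes(-p\,c(E))$ extends to a $\wt G$-module. The
extension is unique.
\item The simple $\wt G$-modules are the $L_1(E)\otimes L_0(\nu)^{[1]}$,
with $\nu$ dominant.
\item The simple $G$-modules are, without repetition, the modules
$$L(E):=L_1(E)\otimes L_0(c(E))^{[1]}$$
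for which $c(E)$ is dominant. The highest weight of $L(E)$ is $E$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $L=\hL(E)$, and let $\mathrm{Aut}(L)$ be the ordinary group of
automorphisms of the underlying object. Consider the subgroup scheme
$\Gamma\subseteq G'\times\mathrm{Aut}(L)$ of pairs for which the action map
$\g\otimes L\to L$ is equivariant. By Schur's lemma the scheme-theoretic
kernel of $\Gamma\to G'$ is $\mathbb G_m$. The image of $\Gamma(k)$ is
closed, and it has finite index because $u(\g)$ has finitely many simple
modules. So $\Gamma$ is a central extension of $G'$ by $\mathbb G_m$. It
splits uniquely, as $G'$ is semisimple and simply connected.

Thus $G'$ acts on $L$. The two actions of $\Lie(G')$ differ by a linear
form which vanishes on commutators. Since $p>2$, this Lie algebra is
perfect and the actions agree. The two actions of $T'$ then differ by a
character with zero differential, which we write as $p\,c(E)$. The given
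action of $A$ commutes with that of $G'$, because the commutators are
scalars and $G'$ has no nontrivial characters. We have obtained a module
over the pair $(\wt G_0,\g)$.

(2) A simple $\wt G$-module $N$ contains some $L_1(E)$ as a
$u(\g)$-submodule. The superspace $W=\Hom_\g(L_1(E),N)$ is a
$\wt G_0$-module killed by $\g_0$, hence a Frobenius twist. The
$\g$-submodules of $L_1(E)\otimes W$ are the $L_1(E)\otimes W'$ with
$W'\subseteq W$. Therefore the evaluation map $L_1(E)\otimes W\to N$ is an
isomorphism, and such a tensor product is simple exactly when $W$ is.

(3) The module in (2) has highest weight $E'=E\otimes p(\nu-c(E))$. The
kernel of $\wt G\to G$ is a central $2$-group, and it acts trivially
exactly when $\nu-c(E)\in P$. In that case $c(E')=\nu|_{T'}$ and the module
is $L(E')$.
\end{proof}

We call $E$ {\em integrable} if $c(E)$ is dominant. Note that $c(E)$
depends only on the $G_1T$-module $\hL(E)$, and not on the Borel subgroup.

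\subsection{Reduction to rank one}

\begin{lemma}\label{lem:even}
Let $\alpha$ be a root of $G_0$. Suppose that $\alpha=\ep_i-\ep_{i+1}$ and
$E'=R_iE$, or that $\alpha\in\{\ep_r,2\ep_r\}$ and $E'=KE$. Then the first
$r$ components of $E'$ are those of
$E\otimes(-p\langle c(E),\alpha^\vee\rangle\alpha)$.
\end{lemma}

\begin{proof}
A representative of $s_\alpha$ in $\wt G_0$ carries the first Witt
decomposition to the second. Hence the two highest weights of the
$\wt G$-module $L_1(E)$ have the same first $r$ components. To return to
$\hL(E)$ we tensor with $p\,c(E)$, which reads $p\,s_\alpha c(E)$ in the
coordinates of the second decomposition.
\end{proof}

Order the summands so that $a_1\ge\cdots\ge a_r$. Call an index $i$
{\em final} if $i=r$ or $a_i>a_{i+1}$. A final index is {\em of type $BC$}
if $a_i$ is even or $L_{a_i}$ occurs in $X_\an$. It is {\em of type $D$} if
it is not of type $BC$, and $i>1$ and $a_{i-1}=a_i$.

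\begin{proposition}\label{prop:crit}
A weight $E$ is integrable if and only if the following hold.
\begin{enumerate}
\item If $a_i=a_{i+1}$, then $|R_iE|_i\le|E|_i$.
\item If $i$ is of type $BC$ and $E'=R_{r-1}\cdots R_iE$, then
$|KE'|_r\le|E'|_r$.
\item If $i$ is of type $D$ and $E'=K_iE$, then
$|R_{i-1}E'|_{i-1}\le|E'|_{i-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The three cases correspond to the simple roots $\alpha$ of $G_0$. These are
$\ep_i-\ep_{i+1}$ in (1), $2\ep_i$ or $\ep_i$ in (2), and
$\ep_{i-1}+\ep_i$ in (3). In the coordinates belonging to $E'$, the root in
(2) becomes $2\ep_r$ or $\ep_r$, and the root in (3) becomes
$\ep_{i-1}-\ep_i$. By Lemma~\ref{lem:even}, each inequality says that
$\langle c(E),\alpha^\vee\rangle\ge0$.
\end{proof}

\section{Translation functors}\label{sec:transl}

In this section $G$ is either $SO(X)$ with $X$ split, or
$GL(Y_1\oplus\cdots\oplus Y_r)$. We write $V$ for the natural module. In
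the linear case $d$ denotes an arbitrary fixed integer, which only shifts
the coordinates below.

\subsection{Weights as paths}
We recall the modules of $GL(L_a)$ from \cite{V2,Ut}. They form a
semisimple category, the semisimplification of the category of tilting
$GL_a$-modules. The simple objects $V_\la$ are the images of the Weyl
modules with highest weights in
$$
\Lambda_a=\{\la\in\Z^a\mid\la_1\ge\cdots\ge\la_a,\ \la_1-\la_a\le p-a\}.
$$
The tensor product of $V_\la$ with the natural module (resp.\ its dual) is
the sum of the $V_\mu$, $\mu\in\Lambda_a$, obtained by raising (resp.\
lowering) one entry of $\la$ by $1$.

Call the elements of $\Z+\frac d2$ {\em positions}, and those of
$\Z+\frac{d+1}2$ {\em nodes}. Both sets map onto $\F_p$, and $\equiv$ will
denote equality there unless another modulus is given. For a weight
$E=(\la^1,\ldots,\la^r)$ and a node $u$, put
\begin{gather*}
x^i_j=\la^i_j+(a_i-j)+a_{i+1}+\cdots+a_r+\tfrac d2,\\
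S_i=\{x^i_1,\ldots,x^i_{a_i}\}+p\Z,\qquad
h_i(u)=\sum_{j=1}^{a_i}\Big\lfloor\frac{x^i_j-u}p\Big\rfloor .
\end{gather*}
The function $h_i$ drops by $1$ across each position in $S_i$ and is
constant across the other positions. This identifies $\Lambda_a$ with the
set of {\em $a$-paths}: integer functions $h$ on the nodes with
$h(u)-h(u+1)\in\{0,1\}$ and $h(u+p)=h(u)-a$. We write
$E=(h_1,\ldots,h_r)$.

Raising $x^i_j$ from $u-\frac12$ to $u+\frac12$ adds $1$ to $h_i$ on
$u+p\Z$ and changes it nowhere else. Hence the sum of $h_i$ over a fixed
period is $|E|_i$ plus a constant.

\subsection{Central elements}
The Lie algebra $\g$ is the semisimplification of an ordinary
$\mathfrak{gl}_N$ or $\mathfrak{so}_N$, with respect to a regular nilpotent
element of the Levi subalgebra $\bigoplus_i\mathfrak{gl}_{a_i}$. The
$x^i_j$ are the usual $\rho$-shifted coordinates. Normalize the Casimir
element of the ordinary Lie algebra so that it acts on highest weight
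modules by $\sum(x^i_j)^2$. It induces a natural endomorphism $C$ of
$\g$-modules. For a $\g$-module $N$ put
$$
\mathsf x=\tfrac12(C_{V\otimes N}-1\otimes C_N),\qquad
\tau(z)=\mathrm{tr}_V(z-\mathsf x)^{-1},
$$
where $\mathrm{tr}_V$ is the partial trace. For a weight $E$, let
$$
\Omega(z)=\prod_y\frac{z-y+\frac12}{z-y-\frac12}\in\F_p(z).
$$
In the linear case $y$ runs over the $x^i_j$. In the orthogonal case it
runs over the $\pm x^i_j$, together with one extra $0$ if $d=1$.

\begin{lemma}\label{lem:casimir}
On $Z(E)$ the operator $C$ acts by $\sum(x^i_j)^2$, and $\tau(z)$ acts by
$\Omega(z)-1$ in the linear case and by
$\frac{z-1/2}{z}(\Omega(z)-1)$ in the orthogonal case.
\end{lemma}

\begin{proof}
On the quotients of $U(\g)\otimes_{U(\h\oplus\n)}E$ these operators act by
scalars which depend only on the $\h$-module $E$. We may therefore add
multiples of $(p,\ldots,p)$ to the $\la^i$, and assume that their
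concatenation $\la$ is dominant for the ordinary group.

For the simple module of highest weight $\la$ in characteristic zero, the
statement is the Perelomov--Popov formula (cf.\ \cite{Na}); the residues of
$\tau$ are ratios of Weyl dimensions. It holds over $\Z[\frac12]$, hence
for the Weyl module over $k$. Semisimplification is a symmetric monoidal
functor, so it preserves these identities. It turns the Weyl module into a
$\g$-module with highest component $E$.
\end{proof}

Let $m(y)$ be the number of factors of $\Omega$ with parameter $\equiv y$.
Then $\Omega$ has a pole of order $m(u-\frac12)-m(u+\frac12)$ at $u$. Since
$\sum_{y\in\F_p}m(y)$ is fixed, the function $m$ is determined by the
$\g$-module $\hL(E)$. Applied to $GL(L_a)$, this shows that tensoring with
$p\ep_i$ preserves $S_i$. Consequently
\begin{equation}\label{eq:twist}
E\otimes p\ep_i\ \text{ is obtained from $E$ by replacing $h_i$ with $h_i+1$.}
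\end{equation}

\subsection{Translation in rank one}\label{sub:rankone}
Now let $G=GL(Y_1\oplus Y_2)$ or
$G=SO(Y_1\oplus\one^{\oplus d}\oplus Y_1^*)$. To treat both at once, in the
orthogonal case we put
$$
Y_2=Y_1^*,\qquad S_2=-S_1,\qquad h_2(u)=d-1-h_1(-u).
$$
Let $F_uN$ be the generalized $u$-eigenspace of $\mathsf x$ on
$V\otimes N$. The functor $F_u$ is exact and does not depend on the Borel
subgroup.

If $u-\frac12\in S_i$ and $u+\frac12\notin S_i$, the {\em move in row $i$
at $u$} adds $1$ to $h_i$ on $u+p\Z$. In the orthogonal case the other row
changes accordingly at $-u$. The module $V\otimes Z(E)$ has a filtration
whose sections are the $Z(E')$, for the summands $E'$ of $V\otimes E$. By
Lemma~\ref{lem:casimir}, $\mathsf x$ is a scalar on each section. The
sections of $F_uZ(E)$, from submodule to quotient, are thus given by
\begin{itemize}
\item the move in row $1$ at $u$, if it is possible;
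\item the weight $E$ itself, if $G$ is orthogonal, $d=1$ and $u\equiv0$;
\item the move in row $2$ at $u$, if it is possible.
\end{itemize}

\begin{lemma}\label{lem:transl}
Suppose that $F_uZ(E)$ has $n\ge1$ sections, the last being $Z(E')$.
\begin{enumerate}
\item If $n=1$ and $E'$ comes from row $1$, or if $\tau$ has a pole of
order $n$ at $u$, then $\hL(E')$ is a quotient of $F_u\hL(E)$.
\item If $n=1$, $E'$ comes from row $2$, and $\tau$ has no pole at $u$,
then $F_u\hL(E)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $N=F_u\hL(E)$, a quotient of $F_uZ(E)$.

(1) In the first case $E'$ lies in the highest component $Y_1\otimes E$ of
$V\otimes\hL(E)$, so $N\ne0$. In the second case, suppose that $\hL(E')$ is
not a quotient of $N$. Then $N$ is the image of the submodule formed by the
first $n-1$ sections. So $(\mathsf x-u)^{n-1}$ kills $N$, and the pole has
order less than $n$.

(2) Suppose that $N\neq0$. By adjunction, the projection
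$V\otimes\hL(E)\to N$ and the inclusion of $N$ give nonzero maps
$$
\hL(E)\longrightarrow V^*\otimes N\longrightarrow\hL(E).
$$
Their composite is the partial trace of the projector onto $N$, that is,
the residue of $\tau$ at $u$. The first map is injective and the second is
surjective. The component of $V^*\otimes N$ of $T$-weight $|E|$ is
$Y_2^*\otimes E'$, which contains $E$ exactly once. So the composite is
nonzero on $E$, a contradiction.
\end{proof}

\section{Classification of simple $SO(X)$-modules}\label{sec:classif}

\subsection{Two operations on paths}
For an $a$-path $h$ and an $a'$-path $h'$, define
$\mathsf R(h,h')=(h-D,\,h'+D)$, where
\begin{equation}\label{eq:R}
D(u)=\max\{h(v)-h'(v)\mid(a-a')(v-u)\ge0\}-\min(a,a').
\end{equation}
The maximum is attained within one period of $u$. Up to conventions,
$\mathsf R$ is the combinatorial $R$-matrix for two columns \cite{NY}.

Next let $d\in\{0,1\}$. For an $a$-path $h$ consider the even $p$-periodic
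function
$$
f(u)=h(u)+h(-u)+1-d .
$$
Let $M$ be its maximum. Let $u_-$ and $u_+$ be the first and the last node
in $[0,\frac p2]$ at which $f=M$. Define $\mathsf K(h)=h-D$, where $D$ is
the even $p$-periodic function given on $[0,\frac p2]$ by
\begin{equation}\label{eq:K}
D(u)=\begin{cases}
2\lfloor M/2\rfloor&\text{if $a$ is even},\\
M-1&\text{if $a$ is odd, $M$ is even and $u<u_-$},\\
M-1&\text{if $a$ is odd, $M$ is odd and $u>u_+$},\\
M&\text{otherwise}.
\end{cases}
\end{equation}

For example, let $p=7$, $d=0$, $a=3$ and $\la=(1,1,1)$, so that
$x=(3,2,1)$. At the nodes $\frac12,\frac32,\frac52,\frac72$ we have
$f=(1,0,-1,-2)$ and $D=(1,0,0,0)$. Thus $\mathsf K$ sends $\la$ to
$(1,1,-1)$.

\begin{theorem}\label{th:refl}
\begin{enumerate}
\item The operator $R_i$ replaces $(h_i,h_{i+1})$ with
$\mathsf R(h_i,h_{i+1})$.
\item If $X$ is split, the operator $K$ replaces $h_r$ with
$\mathsf K(h_r)$.
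\end{enumerate}
\end{theorem}

\subsection{The classification}
Let $a_1\ge\cdots\ge a_r$ and $E=(h_1,\ldots,h_r)$. For a final index $i$,
put
$$
h_i^*(u)=\max_{v_i\ge\cdots\ge v_r=u}
\Big(h_i(v_i)+\sum_{j=i+1}^r\big(h_j(v_j)-h_j(v_{j-1})-a_j\big)\Big).
$$
This is the last path obtained when $h_i$ is moved to the end of the
sequence by $\mathsf R$. Apply $\mathsf K$ to it, move it back to place $i$
by $\mathsf R$, and call the resulting $i$-th path $h_i^\circ$.

\begin{theorem}\label{th:main}
Let $p>2$, and let $X=Y\oplus\one^{\oplus d}\oplus Y^*$ with $d\in\{0,1\}$
and $Y=L_{a_1}\oplus\cdots\oplus L_{a_r}$, $a_1\ge\cdots\ge a_r$. The
simple $SO(X)$-modules are, without repetition, the modules
$L(h_1,\ldots,h_r)$, where $h_i$ is an $a_i$-path and the following
conditions hold.
\begin{enumerate}
\item If $a_i=a_{i+1}$, then
$$\max_u\big(h_i(u)-h_{i+1}(u)\big)\ge a_i.$$
\item If $i$ is final, and $a_i$ is even or $a_i=d=1$, then
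$$\max_u\big(h_i^*(u)+h_i^*(-u)\big)\ge d-1.$$
\item If $i>1$ is any other final index and $a_{i-1}=a_i$, then
$$\max_u\big(h_{i-1}(u)-h_i^\circ(u)\big)\ge a_i.$$
\end{enumerate}
\end{theorem}

\begin{proof}[Proof, granting Theorem~\ref{th:refl}]
Each condition of Proposition~\ref{prop:crit} says that a certain function
$D$ has non-negative sum over a period. By Lemma~\ref{lem:even} and
(\ref{eq:twist}) this function is constant. In cases (1) and (3) it is
given by (\ref{eq:R}) with $a=a'$, and equals $\max(h-h')-a$. In case (2)
it is given by (\ref{eq:K}) for $h=h_i^*$, and equals $2\lfloor M/2\rfloor$
or $M$. Either number is non-negative exactly when $M\ge0$.
\end{proof}

\begin{remark}
Suppose that all $a_i$ lie in $\{1,p-1\}$. Then a weight is determined by
$|E|$, and $R_i$ is an ordinary odd reflection when $a_i\ne a_{i+1}$.
Condition (2) for $a_i=p-1$ says that the last symplectic coordinate is
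non-negative after it has been reflected past the orthogonal coordinates.
The other conditions are dominance for the remaining simple even roots.
This is the set which \cite[Theorem~5.3]{SW} describes through the
Mullineux combinatorics.
\end{remark}

\begin{remark}
In general integrability cannot be read off from $|E|$, nor from dominance
for the ordinary group $SO_N$. Let $p=7$ and $X=L_4\oplus L_4^*$, so that
$G_0=SL_2$. The weight $(1,0,0,-1)$ has $|E|=0$, but $f=(-1,-1,-2,-1)$, so
it is not integrable. The weight $(2,1,-1,-1)$ is not dominant for $SO_8$,
but $f=(-2,-1,0,-1)$, so it is integrable.

Similarly, condition (1) is stronger than $|E|_i\ge|E|_{i+1}$ when
$1<a_i<p-1$. The parametrization stated in \cite{V2} for
$GL(L_a^{\oplus n})$ imposes only the latter inequality. This does not
suffice: a $GL(L_a^{\oplus2})$-module whose only $T$-weight is $0$ is
killed by the off-diagonal blocks, hence by the ideal they generate, and is
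trivial. We use from \cite{V2} only the results on $GL(L_a)$.
\end{remark}

The rest of this section is the proof of Theorem~\ref{th:refl}. We work in
the rank one setting of Section~\ref{sub:rankone}.

\subsection{Regular nodes}
Write $E^\sharp$ for $R_1E$ in the linear case and for $KE$ in the
orthogonal case. Put
$$
f=h_1-h_2,\qquad D_E=h_1-h_1^\sharp .
$$
In the orthogonal case this $f$ is the function used in (\ref{eq:K}).

Call a position an {\em ascent} if it lies in $S_2\setminus S_1$, and a
{\em descent} if it lies in $S_1\setminus S_2$. These are the {\em steps},
across which $f$ changes by $+1$ and $-1$ respectively. The other positions
are {\em flat}; they lie in both sets or in neither. The weights $E$ and
$E^\sharp$ have the same function $m$, so they agree at all flat positions.
A step is {\em reversed} if it is an ascent for one of them and a descent
for the other. Then
\begin{equation}\label{eq:steps}
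\begin{gathered}
D_E\text{ changes as $f$ does across a reversed step,}\\
\text{and is constant across every other position.}
\end{gathered}
\end{equation}

We shall repeatedly use the following observation.
\begin{itemize}
\item[$(*)$] Suppose that $\hL(E')$ is a quotient of
$F_{u_n}\cdots F_{u_1}\hL(E)$. Then $Z(E')$ is a section of
$F_{u_n}\cdots F_{u_1}Z(E)$. Using the other Borel subgroup, the same holds
for $E'^\sharp$ and $E^\sharp$. In particular $f$ and $D_E$ are unchanged
on passing to $E'$, except at nodes $\equiv u_i$ in the linear case and
$\equiv\pm u_i$ in the orthogonal case.
\end{itemize}

In the linear case every node is called {\em regular}. In the orthogonal
case $u$ is regular if $u\not\equiv0,\pm\frac12$. At a regular node, $\tau$
and $\Omega$ have poles of the same order. A {\em valley} at $u$ consists
of a descent $u-\frac12$ and an ascent $u+\frac12$.

\begin{lemma}\label{lem:regular}
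Let $u$ be a regular node.
\begin{enumerate}
\item If $E$ has a valley at $u$, then so does $E^\sharp$. The move in row
$1$ at $u$ makes both positions flat and does not change $D_E$.
\item Suppose that at least one of $u\pm\frac12$ is flat. Let $E'$ be
obtained by interchanging these positions in both rows, using moves at $u$
or their inverses. Then $E'^\sharp$ is obtained from $E^\sharp$ in the same
way.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The only section of $F_uZ(E)$ comes from row $1$, so
Lemma~\ref{lem:transl}(1) applies and $F_u\hL(E)\ne0$. Both positions are
steps for $E^\sharp$. If they were two ascents or two descents, then
$F_uZ(E^\sharp)$ would be zero. If they were an ascent followed by a
descent, then Lemma~\ref{lem:transl}(2) would give $F_u\hL(E)=0$. So they
form a valley. By $(*)$, the move adds $1$ to both $h_1(u)$ and
$h_1^\sharp(u)$.

(2) By symmetry we may assume that $n=m(u-\frac12)-m(u+\frac12)$ is
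positive. Then $F_uZ(E)$ and $F_uZ(E^\sharp)$ have $n$ sections each, and
$\tau$ has a pole of order $n$ at $u$. For $n=1$ the claim follows from
Lemma~\ref{lem:transl}(1) and $(*)$. For $n=2$ the same lemma applies to
the move in row $2$, which creates a valley. By $(*)$ and (1), $E^\sharp$
undergoes the same move. The move in (1) then completes the interchange.
\end{proof}

\subsection{The formula for $R_i$}
Let $G=GL(Y_1\oplus Y_2)$, $a=a_1$ and $a'=a_2$. The functions $h_1+h_2$
and $h_1^\sharp+h_2^\sharp$ have the same increments. They also have the
same sum over a period, because the scalars in $G$ act on $\hL(E)$ by a
single character. So $h_2^\sharp=h_2+D_E$, and it remains to show that
$D_E$ equals the function $D$ in (\ref{eq:R}).

Like $D_E$, the function $D$ is constant across flat positions. It is
unchanged by the operation in Lemma~\ref{lem:regular}(1), and unchanged
away from $u+p\Z$ by the one in (2). If both ascents and descents occur, we
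can use (2) to create a valley and (1) to remove it. So we may assume that
one of $S_1,S_2$ contains the other. Then $f$ is monotone and
$D=f-\min(a,a')$. Since $S_1^\sharp$ consists of $a'$ residue classes,
every step is reversed. By (\ref{eq:steps}), $D_E-D$ is a constant.

Any two such weights are related by interchanges and by adding constants to
$h_1$ and $h_2$. By (\ref{eq:twist}), adding $1$ to $h_1$ adds $1$ to
$h_2^\sharp$, and hence to both $D_E$ and $D$. Adding $1$ to $h_2$
subtracts $1$ from both. Therefore $D_E-D$ is one and the same constant for
all weights.

To evaluate it, take $d=1$ and the trivial module. Modulo $p$, the sets
$S_2$, $S_1$ and $S_2^\sharp$ fill the intervals $(0,a')$, $(a',a+a')$ and
$(0,a)$. On $[a',a'+p]$ the function $f$ first falls and then rises. So for
$u=a'$ the maximum in (\ref{eq:R}) is $f(a')=a'$, and
$$
D(a')=a'-\min(a,a')=h_2^\sharp(a')-h_2(a')=D_E(a').
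$$
This proves Theorem~\ref{th:refl}(1).

\subsection{The two ends}
Now let $G=SO(Y_1\oplus\one^{\oplus d}\oplus Y_1^*)$, and write $a,h,S$ for
$a_1,h_1,S_1$. The set of reversed steps is symmetric and periodic, so
$D_E$ is even and $p$-periodic. We restrict attention to the nodes in
$[0,\frac p2]$. All of them are regular except the two end nodes. One end
node is $\equiv0$, and we call it the {\em zero end}. It is on the left if
$d=1$ and on the right if $d=0$. The {\em other end} is
$\equiv\pm\frac12$.

The {\em word} of $E$ is the sequence of ascents and descents in this
interval, read from left to right. We regard $f$ and $D_E$ as functions on
the vertices between, before and after its letters. Let $n$ be the length
of the word. Let $\eta=1$ if the positions $\equiv0$ lie in $S$, and
$\eta=0$ otherwise. Then $a-n-\eta$ is twice the number of flat positions
in $S$ strictly between $0$ and $\frac p2$.

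It follows that two weights with the same word are related by interchanges
and by adding a constant to $h$. Adding $1$ to $h$ subtracts $1$ from
$h^\sharp$, so it adds $2$ to both $f$ and $D_E$. By
Lemma~\ref{lem:regular}(2), {\em the function $D_E-f$ and the word of
$E^\sharp$ depend only on the word of $E$.}

\begin{lemma}\label{lem:ends}
Each of the following changes of the word can be realized by a change of
weight which preserves $f$ and $D_E$ on the remaining part of the word.
\begin{enumerate}
\item[(a)] At the other end, delete one step, provided that $f$ rises along
it as we leave that end, or that $n\equiv a-d\pmod2$.
\item[(b)] At the zero end, delete two steps, provided that $f$ rises along
both as we leave that end.
\item[(c)] If $d=0$, change the direction of the last step. In this case
the last step of $E^\sharp$ also changes direction.
\end{enumerate}
\end{lemma}

\begin{proof}
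By interchanges, move the steps concerned next to the end in question. We
name positions and nodes by their residues.

(a) Exactly one of $\pm1$ lies in $S$, and $f$ rises from the end when it
is $-1$. Take $u=-\frac12$ if $\eta=0$, and $u=\frac12$ if $\eta=1$. Then
$F_uZ(E)$ has a single section, in which $\pm1$ are flat. If $-1\in S$, it
comes from row $1$. In any case, by Lemma~\ref{lem:casimir} the order of
the pole of $\tau$ at $u$ is
$$
m(-1)-m(0)=1-d\quad(\eta=0),\qquad m(0)-m(1)-1=d\quad(\eta=1).
$$
It equals $1$ when $\eta=d$, that is, when $n\equiv a-d\pmod 2$. Now apply
Lemma~\ref{lem:transl}(1) and $(*)$.

(b) Here $-\frac12,-\frac32\in S$ and $\frac12,\frac32\notin S$. The
sections of $F_0Z(E)$ are given by the move in row $1$ and, if $d=1$, by
$E$ itself. We have $F_1Z(E)=0$. Hence $F_1F_0Z(E)=Z(E')$, where $E'$
arises by moving $-\frac12$ to $\frac32$ in row $1$. All four positions are
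flat for $E'$. This copy of $E'$ lies in the highest component
$Y_1\otimes Y_1\otimes E$, so $F_1F_0\hL(E)\neq0$. Thus $\hL(E')$ is a
quotient of it, and $(*)$ applies.

(c) By symmetry, assume that $-\frac12\in S$ and $\frac12\notin S$. The
only section of $F_0Z(E)$ comes from row $1$ and changes the direction of
the step. The only section of $F_0Z(E^\sharp)$ also changes the direction
of this step. Apply Lemma~\ref{lem:transl}(1) and $(*)$.
\end{proof}

\subsection{The formula for $K$}
Removing a valley does not change $M$. Moreover, a valley contains neither
the ascent on which $f$ first reaches $M$ nor the descent on which it last
leaves $M$. By Lemma~\ref{lem:regular}, it suffices to prove (\ref{eq:K})
for words without valleys. Such a word consists of $s$ ascents followed by
$t$ descents. We denote it by $(s,t)$, and call the vertex where $f=M$ its
{\em summit}.

Lemma~\ref{lem:regular}, applied to $E^\sharp$, shows that the word of
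$E^\sharp$ has no valley either. So $\sharp$ is an involution on the words
$(s,t)$ of a given length. The reversed steps are either the last few
ascents or the first few descents.

At the zero end, $f$ equals $2h(0)$ if $d=1$, and $2h(\frac p2)+a+1$ if
$d=0$. Hence, modulo $2$,
$$
M\equiv s\quad(d=1),\qquad M\equiv t+a+1\quad(d=0).
$$
Let $\delta$ be the value of $D_E-M$ at the summit. Using
Lemma~\ref{lem:ends}(a),(b), and keeping the summit, we can reduce any word
to $(0,0)$ or $(1,0)$ if $d=1$, and to $(0,0)$ or $(0,1)$ if $d=0$. So
$\delta$ depends only on the parity of $M$.

The trivial weight has $M=0$, $D_E=0$ and a word $(0,t_0)$. Here $t_0\ge1$
if $d=1$, and $t_0\equiv a-1\pmod2$ if $d=0$. Therefore $\delta=0$ whenever
$M$ is even. Let $\delta_1$ be the value of $\delta$ for odd $M$.

\medskip\noindent{\em Case 1: $a$ is even.}
By Lemma~\ref{lem:even}, $D_E$ is constant. We must show that
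$\delta_1=-1$. If $d=1$, take the word $(1,0)$. By
Lemma~\ref{lem:ends}(a) we may delete its step, keeping the left vertex.
This gives $D_E=M-1$. If $d=0$, take the word $(0,1)$, which occurs because
$t_0$ is odd. Its maximum $M$ is even, so $D_E=M$.
Lemma~\ref{lem:ends}(c) produces a weight with the same $D_E$ and with
maximum $M+1$. In both cases $\delta_1=-1$.

\medskip
For odd $a$, by (\ref{eq:steps}), formula (\ref{eq:K}) amounts to the
following claim: $\delta_1=0$, and the only reversed step is the last
ascent when $M$ is even and the first descent when $M$ is odd. If that step
does not exist, nothing is reversed.

\medskip\noindent{\em Case 2: $a$ is odd and $d=0$.}
Words of length $1$ occur, since $a\le p-2$. Let $E$ have word $(1,0)$. Its
maximum $M$ is even, so $D_E=M$ at the right vertex.
Lemma~\ref{lem:ends}(c) gives $E'$ with word $(0,1)$ and $f=(M-1,M-2)$.
Deleting this step by Lemma~\ref{lem:ends}(a), we get $D_{E'}=M-2$ at the
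right vertex. The functions $D_E$ and $D_{E'}$ agree at the left vertex, so
by (\ref{eq:steps}) both equal $M-1$ there. Hence $\delta_1=0$ and
$(1,0)^\sharp=(0,1)$.

Next, $(2,0)^\sharp\ne(0,2)$. Otherwise, by Lemma~\ref{lem:ends}(c),
$(1,1)^\sharp$ would be a valley. Any word $(s,t)$ with $t$ even and
$s\ge1$ reduces to $(1,0)$, and also to $(2,0)$ if $s\ge2$. So exactly its
last ascent is reversed, and $\sharp$ interchanges it with $(s-1,t+1)$. The
words left over are the $(0,t)$ with $t$ even. There is at most one of each
length, so they are fixed. This proves the claim.

\medskip\noindent{\em Case 3: $a$ is odd and $d=1$.}
The word of the trivial weight reduces to $(0,1)$, so $(0,1)$ is fixed by
$\sharp$. Hence all $(0,t)$ are fixed, and so is $(1,0)$.

If $a=1$, all words have length at most $1$ and $G=SO_3$. The weight $-1$
has $M=-1$, and $\hL(-1)$ has lowest weight $1-p$. So $E^\sharp=p-1$,
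$D_E=-1$ and $\delta_1=0$, as claimed.

Let $a\ge3$. Words of length $2$ occur, since $a\le p-2$. Let $E$ have word
$(2,0)$, so that $D_E=M$ at the right vertex. By Lemma~\ref{lem:ends}(a) we
may delete the last step. Thus the first step is not reversed, and
$D_E=M-1+\delta_1$ at the middle vertex. By (\ref{eq:steps}), either
$$
(2,0)^\sharp=(1,1)\text{ and }\delta_1=0,\qquad\text{or}\qquad
(2,0)^\sharp=(2,0)\text{ and }\delta_1=1 .
$$
Suppose that the second alternative holds. Then $(1,1)$ is fixed, and hence
so is every $(1,t)$. The weight $\la=(0,\ldots,0,-1)$ has such a word, with
$M=-1$. For this weight $D_E=0$ and $KE=E$. Then $\hL(E)$ has highest
$T$-weight $-1$ and lowest $T$-weight $1$, which is absurd.

So the first alternative holds. Any word $(s,t)$ with $s\ge2$ even reduces
to $(2,0)$, and is therefore interchanged with $(s-1,t+1)$. Apart from the
fixed words $(0,t)$, only the $(s,0)$ with $s$ odd are left, and they must
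be fixed as well. This proves the claim, and completes the proof of
Theorems~\ref{th:refl} and~\ref{th:main}.

\section{The anisotropic case}\label{sec:an}

\subsection{The number of simple modules}
Let $X=X_\an=L_{b_1}\oplus\cdots\oplus L_{b_q}$. Then $SO(X)_0$ is trivial,
and highest weight theory gives no information. We compare $SO(X)$ with
$GL(X)$ instead.

Paths modulo additive constants are the same as subsets of $\F_p$, so
$\mathsf R$ acts on pairs of subsets. Let $\mathsf R_{\mathrm{rev}}$ be a
composite of such operations which reverses the order of $q$ subsets. By
Theorem~\ref{th:refl}(1), it does not depend on the choice of composite.
Let $\mathcal S(X)$ be the set of sequences $\mathbf S=(S_1,\ldots,S_q)$ of
subsets of $\F_p$ such that
$$
|S_i|=b_i,\qquad\mathsf R_{\mathrm{rev}}(\mathbf S)=(-S_q,\ldots,-S_1).
$$
This is the fixed point condition for affine evacuation, studied for
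tabloids in \cite{CFKLY}.

\begin{theorem}\label{th:an}
The number of simple $SO(X)$-modules is $|\mathcal S(X)|$. They can be
indexed by $\mathcal S(X)$ in such a way that the module with index
$\mathbf S$ is a composition factor of the simple
$u(\mathfrak{gl}(X))$-module of highest weight $\mathbf S$.
\end{theorem}

\begin{proof}
Let $\theta$ be the negative transpose on $\mathfrak a=\mathfrak{gl}(X)$.
Its eigenspaces give $\mathfrak a=\g\oplus\mathfrak p$, where
$\g=\Lie(SO(X))$. By Lemma~\ref{lem:hw}(3) and (\ref{eq:twist}), the simple
$u(\mathfrak a)$-modules $\hL(\mathbf S)$ are indexed by all sequences of
subsets with $|S_i|=b_i$. We choose the shift of coordinates so that those
of the trivial weight are symmetric about $0$.

The involution $\theta$ dualizes the simple modules of each $GL(L_{b_i})$
and interchanges the two opposite Borel subalgebras. So the twist of
$\hL(\mathbf S)$ by $\theta$ has highest weight $(-S_q,\ldots,-S_1)$ for
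the reversed order. By Theorem~\ref{th:refl}(1), $\hL(\mathbf S)$ is
$\theta$-stable exactly when $\mathbf S\in\mathcal S(X)$.

Let $\Gamma$ be the finite group scheme with group algebra
$u(\mathfrak a)\rtimes\langle\theta\rangle$, and let $\mathrm{sgn}$ be its
sign character. Writing $\mathrm{Gr}$ for the Grothendieck ring, put
$$
\mathcal A=\big(k\otimes\mathrm{Gr}(\Gamma)\big)/(1+\mathrm{sgn}),\qquad
\mathcal B=k\otimes\mathrm{Gr}(SO(X)).
$$
A $\theta$-stable simple $u(\mathfrak a)$-module has two extensions to
$\Gamma$, which differ by $\mathrm{sgn}$. The other simple $\Gamma$-modules
are unchanged by tensoring with $\mathrm{sgn}$, so they vanish in
$\mathcal A$. Hence $\mathcal A$ has a basis indexed by $\mathcal S(X)$.

Define a ring homomorphism $\mathrm{res}:\mathcal A\to\mathcal B$ by
$[N]\mapsto[N^+]-[N^-]$, where $N^\pm$ are the eigenspaces of $\theta$.
Define a linear map $\mathrm{ind}:\mathcal B\to\mathcal A$ by
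$[N]\mapsto[u(\mathfrak a)\otimes_{u(\g)}N]$, with $\theta$ acting on the
first factor. Put $Q=\mathrm{ind}(1)$. By the tensor identity,
$\mathrm{ind}\circ\mathrm{res}$ is multiplication by $Q$. The PBW
filtration of the induced module has associated graded
$\overline S(\mathfrak p)\otimes N$. Hence $\mathrm{res}\circ\mathrm{ind}$
is multiplication by $\mathrm{res}(Q)$.

We claim that $Q$ is invertible. By a theorem of Shimizu \cite{Sh}, the
internal characters of the simple objects of a pivotal finite tensor
category are linearly independent over $k$. So characters embed
$k\otimes\mathrm{Gr}(\Gamma)$ in the algebra of functions on $\Gamma$. The
direct factor $\mathcal A$ then embeds in the algebra of functions on the
connected component of $\theta$, which is local and of finite length. Thus
it suffices to check that the trace of $\theta$ on $Q$ is nonzero.

This trace is $\sum_n(-1)^n\dim\overline S^n(\mathfrak p)$. It is
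multiplicative in $\mathfrak p$, and a simple summand $L_j$ contributes
$$
\sum_{n=0}^{p-j}(-1)^n\binom{j+n-1}n=\sum_{n=0}^{p-j}\binom{p-j}n=2^{p-j}\neq0
\quad\text{in }k.
$$
This proves the claim, so $\mathrm{res}$ is an isomorphism. A nonzero term
in the expansion of its determinant, in the bases of simple modules,
provides the required indexing.
\end{proof}

For example, for $X=L_b$ the condition is $S_1=-S_1$. This gives
$\binom{(p-1)/2}{(b-1)/2}$ simple modules, in agreement with
\cite[Proposition~3.2]{Ne}.

\subsection{General orthogonal objects}
We return to an arbitrary $X$, decomposed as in (\ref{eq:witt}).

\begin{corollary}
The algebra $u(\g)$ has exactly
$|\mathcal S(X_\an)|\prod_{i=1}^r\binom p{a_i}$ simple modules. If $G_0$ is
semisimple, the simple $\wt G$-modules are in bijection with the triples
consisting of an element of $\mathcal S(X_\an)$, a sequence of subsets
$S_i\subset\F_p$ with $|S_i|=a_i$, and a dominant weight of $\wt G_0$.
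\end{corollary}

\begin{proof}
The first statement follows from Lemma~\ref{lem:hw}(3), (\ref{eq:twist})
and Theorem~\ref{th:an}. If $G_0$ is semisimple, then $L_1(E)$ depends only
on its restriction to $u(\g)$, and Theorem~\ref{th:steinberg}(2) gives the
second statement.
\end{proof}

\begin{remark}
The operators $R_i$ in Proposition~\ref{prop:crit} are given by
(\ref{eq:R}) for every $X$. For non-split $X$, the only missing ingredient
is the operator $K$ for the groups $SO(L_a\oplus X_\an\oplus L_a^*)$. Since
$K(E\otimes p\ep_1)=KE\otimes(-p\ep_1)$, it is determined by
$\binom pa|\mathcal S(X_\an)|$ of its values, and there are $2^{(p-1)/2}$
possibilities for $X_\an$. For each $p$, a finite table therefore completes
the classification in all ranks. We do not have a formula for this table.
\end{remark}

\begin{thebibliography}{CFKLY}

\bibitem[BS]{BS} J. Brundan and C. Stroppel, {\em Highest weight categories
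arising from Khovanov's diagram algebra IV: the general linear supergroup},
J. Eur. Math. Soc. {\bf 14} (2012), 373--419.

\bibitem[CSW]{CSW} S.-J. Cheng, B. Shu and W. Wang, {\em Modular
representations of exceptional supergroups}, Math. Z. {\bf 291} (2019),
635--659.

\bibitem[CFKLY]{CFKLY} M. Chmutov, G. Frieden, D. Kim, J. B. Lewis and
E. Yudovina, {\em An affine generalization of evacuation},
arXiv:1806.07429.

\bibitem[CPS]{CPS} E. Cline, B. Parshall and L. Scott, {\em On the tensor
product theorem for algebraic groups}, J. Algebra {\bf 63} (1980),
264--267.

\bibitem[CEO]{CEO} K. Coulembier, P. Etingof and V. Ostrik, {\em On
Frobenius exact symmetric tensor categories}, Ann. of Math. {\bf 197}
(2023), 1235--1279.

\bibitem[ES]{ES} M. Ehrig and C. Stroppel, {\em Diagrammatic description
for the categories of perverse sheaves on isotropic Grassmannians},
Selecta Math. {\bf 22} (2016), 1455--1536.

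\bibitem[Et]{Et} P. Etingof, {\em Koszul duality and the PBW theorem in
symmetric tensor categories in positive characteristic}, Adv. Math.
{\bf 327} (2018), 128--160.

\bibitem[Gl]{Gl} G. Glauberman, {\em Correspondences of characters for
relatively prime operator groups}, Canad. J. Math. {\bf 20} (1968),
1465--1488.

\bibitem[Jan]{Jan} J. C. Jantzen, {\em Representations of algebraic
groups}, second edition, AMS, 2003.

\bibitem[Ka]{Ka} A. Kannan, {\em The Steinberg tensor product theorem for
general linear group schemes in the Verlinde category}, arXiv:2404.02786.

\bibitem[Ma]{Ma} A. Masuoka, {\em Harish-Chandra pairs for algebraic affine
supergroup schemes over an arbitrary field}, Transform. Groups {\bf 17}
(2012), 1085--1121.

\bibitem[NY]{NY} A. Nakayashiki and Y. Yamada, {\em Kostka polynomials and
energy functions in solvable lattice models}, Selecta Math. {\bf 3} (1997),
547--599.

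\bibitem[Na]{Na} M. Nazarov, {\em Young's orthogonal form for Brauer's
centralizer algebra}, J. Algebra {\bf 182} (1996), 664--693.

\bibitem[Ne]{Ne} J. Newton, {\em Small Lie algebras in the Verlinde
category}, arXiv:2608.10585.

\bibitem[SaW]{SaW} A. Savage and B. Webster, {\em Bubbles in the affine
Brauer and Kauffman categories}, preprint, 2024.

\bibitem[Shi]{Shi} T. Shibata, {\em Frobenius kernels of algebraic
supergroups and Steinberg's tensor product theorem}, arXiv:2206.06000.

\bibitem[Sh]{Sh} K. Shimizu, {\em The monoidal center and the character
algebra}, J. Pure Appl. Algebra {\bf 221} (2017), 2338--2371.

\bibitem[SW]{SW} B. Shu and W. Wang, {\em Modular representations of the
ortho-symplectic supergroups}, Proc. London Math. Soc. {\bf 96} (2008),
251--271; arXiv:0706.0348.

\bibitem[Ut]{Ut} A. Utiralova, {\em The highest weight theory for
representations of general linear groups in the Verlinde categories in
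positive characteristic}, arXiv:2501.15778.

\bibitem[V1]{V1} S. Venkatesh, {\em Harish-Chandra pairs in the Verlinde
category in positive characteristic}, arXiv:1909.11240.

\bibitem[V2]{V2} ---------, {\em Representations of general linear groups
in the Verlinde category}, arXiv:2203.03158.

\end{thebibliography}
\end{document}
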